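# A short proof of long time existence for fully nonlinear reversible Schrödinger equations on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feola and Iandoli proved that even solutions of size $r$ of fully nonlinear, reversible, parity preserving Schrödinger equations on the circle exist for times of order $r^{-N}$. We give a short, self-contained proof. It uses one pointwise change of unknown and one induction on the energy. It needs no smoothing remainders, no paracomposition, no reduction to constant coefficients and no prior local well-posedness theorem. For a potential with $M$ parameters, it also extends the range $N\le M$ to $N\le 2M-1$.

## 1. Introduction

On $\mathbb T=\mathbb R/2\pi\mathbb Z$ consider
$$
i\partial_tu+u_{xx}+Pu+f(u,u_x,u_{xx})=0. \tag{1}
$$
Here $P$ is the convolution operator
$$
Pe^{ikx}=p(k)e^{ikx},\qquad p(k)=\sum_{q=1}^M\frac{m_q}{\langle k\rangle^{2q+1}},\qquad \langle k\rangle=\sqrt{1+k^2},
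$$
with parameters $\vec m\in\mathbb R^M$. The function $f(\zeta_0,\zeta_1,\zeta_2)$ is a polynomial in the $\zeta_j$ and $\bar\zeta_j$ with no terms of degree less than two. We assume:

- **(H1)** $f(\zeta_0,-\zeta_1,\zeta_2)=f(\zeta_0,\zeta_1,\zeta_2)$;
- **(H2)** the Wirtinger derivative $\partial_{\zeta_2}f$ is real;
- **(H3)** $f(\bar\zeta_0,\bar\zeta_1,\bar\zeta_2)=\overline{f(\zeta_0,\zeta_1,\zeta_2)}$.

**Theorem 1.** *Let $M\ge1$. There is a Lebesgue null set $\mathcal N\subset\mathbb R^M$ with the following property. Let $\vec m\notin\mathcal N$, let $f$ satisfy (H1)–(H3), and let $0\le N\le 2M-1$ be an integer. Then there is $s_0$ such that for every real $s\ge s_0$ there are $r_0\in(0,1)$ and $c>0$ for which the following holds.*

*If $0<r\le r_0$ and $u_{\rm in}$ is even with $\|u_{\rm in}\|_{H^s}\le r$, then (1) has a unique solution*
$$u\in C([-T_r,T_r];H^s(\mathbb T)),\qquad T_r=c\,r^{-N},$$
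*with $u(0)=u_{\rm in}$. It is even in $x$, and $\|u(t)\|_{H^s}\le 2r$ for $|t|\le T_r$.*

### Previous work

For $N\le M$ and $\vec m\in[-\frac12,\frac12]^M$, with a constant $C_N$ in place of $2$, this is the main theorem of Feola and Iandoli [7, Theorem 1.1]. Theirs is the only proof I know. It follows the strategy of Berti and Delort [1] and imports their paradifferential calculus.

In that proof the equation is first paralinearized. Five families of conjugations, including a paracomposition, then make it diagonal with constant coefficients, up to remainders that are smoothing to high order. One normal form treats the resulting symbols, and a second treats the remainders. Local existence is taken from [6]. The later Hamiltonian theories [8, 2] also pass through a reduction to constant coefficients.

### What is new

The main contribution is the proof, which rests on three observations.

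1. **Remainders are unnecessary.** In each Fourier monomial we put all $s$ derivatives on the factor of largest frequency. This gives an exact equation for $w=\langle D\rangle^su$ that is linear in $w$. Its coefficients involve a number of derivatives of $u$ that does not depend on $s$ (Lemma 4).

2. **Constant coefficients are unnecessary.** Dividing a bounded quadratic form in $w$ by the small divisors produces only three kinds of terms: a scalar, a complex-linear operator of order $-1$, and an operator of order $-2$. After a pointwise change of unknown, none of them loses derivatives against the variable coefficient part of the equation (Lemma 6).

3. **The calculus need not track symmetries.** Reversibility is used by averaging the energy over $u\mapsto\bar u$ (Proposition 7).

The same energy also constructs the solution. The larger range of $N$ comes from Lemma 2, which treats $2M$ frequencies, whereas the non-resonance statement in [7] treats $M$. No result from the references is used in the proofs. Unlike [7], we do not obtain a normal form for the equation itself.

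Several ingredients are borrowed.

- Normalizing the Sobolev norm of a reversible equation, instead of the equation, is the method of Faou and Grébert [5] in the semilinear case.
- Modified energies for quasilinear equations appear in Delort [3] and in Hunter, Ifrim, Tataru and Wong [11]. See [10] for a recent cubic lifespan result.
- Symbol classes in which small divisors cost derivatives only on the coefficients are used in [4, 1].
- Lemma 5 is a pointwise version of the leading-order diagonalization and gauge in [6, 7]. For such gauges see also [9].
- The count of sign changes in Lemma 2 is classical; compare [12].

### Notation

Write $u=\sum u_ke^{ikx}$ and $\|u\|_s^2=\sum\langle k\rangle^{2s}|u_k|^2$. Let $\Lambda=\langle D\rangle$ be the Fourier multiplier $\langle k\rangle$. Operators are real-linear unless stated otherwise. Adjoints refer to the real inner product
$$(v,v')=\operatorname{Re}\frac1{2\pi}\int_{\mathbb T} v\,\overline{v'}\,dx.$$

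Put $L=\partial_x^2+P$, with eigenvalues $\omega_k=-k^2+p(k)$, and put $F(u)=f(u,u_x,u_{xx})$. Then (1) reads
$$
\partial_tu=X(u):=iLu+iF(u).
$$
By (H1), $X$ preserves even functions. By (H3),
$$
X(\bar u)=-\overline{X(u)}. \tag{2}
$$
For any function $Y$ of $u$ we write $\dot Y(u)=dY(u)[X(u)]$.

## 2. Non-resonance

Set $u^+=u$ and $u^-=\bar u$, so that $u^-_k=\overline{u_{-k}}$. A *word* is a finite, possibly empty, sequence
$$\kappa=((\sigma_1,k_1),\dots,(\sigma_\ell,k_\ell)),\qquad \sigma_j=\pm1,\quad k_j\in\mathbb Z.$$
We attach to it
$$
|\kappa|=\ell,\quad K=K(\kappa)=\sum k_j,\quad [\kappa]=\prod\langle k_j\rangle,\quad \omega_\kappa=\sum\sigma_j\omega_{k_j},\quad u_\kappa=\prod u^{\sigma_j}_{k_j}.
$$
Thus $du_\kappa[iLu]=i\omega_\kappa u_\kappa$.

Call $\kappa$ *paired* if $\sum_{j:\,|k_j|=k}\sigma_j=0$ for every $k\ge0$. If $\kappa$ is paired and $u$ is even, then $u_\kappa$ is a product of factors $|u_k|^2$. It is therefore unchanged when $u$ is replaced by $\bar u$.

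**Lemma 2.** *For almost every $\vec m\in\mathbb R^M$ there are $\gamma,\tau>0$ such that $|\omega_\kappa|\ge\gamma[\kappa]^{-\tau}$ for all unpaired words with $|\kappa|\le2M$.*

*Proof.* Fix such a word. Put $y_j=\langle k_j\rangle^{-1}$ and $S(y)=\sum_j\sigma_j\mathbf 1_{y<y_j}$ for $y>0$. Then
$$
\omega_\kappa=-\sum_j\sigma_jk_j^2+\sum_{q=1}^Mm_qA_q,\qquad A_q=\sum_j\sigma_jy_j^{2q+1}=(2q+1)\int_0^\infty y^{2q}S(y)\,dy .
$$

The step function $S$ is integer valued, vanishes for $y\geq1$, and has total variation at most $2M$. It is not identically zero, because $\kappa$ is unpaired. If it changes sign $n$ times, its variation is at least $2n+1$. Hence $n\le M-1$.

Choose points $t_1,\dots,t_n>0$ separating the successive signs of $S$. Then $y^2\prod_j(y^2-t_j^2)S(y)$ has constant sign and nonzero integral. So $A_q\ne0$ for some $q\in\{1,\dots,M\}$.

We bound this $A_q$ from below by Liouville's argument. The number $\Delta=[\kappa]^{2M+2}$ is an integer, and $\Delta A_q$ is an integer combination of the numbers $\sqrt{1+k_j^2}$. It is therefore a nonzero algebraic integer of degree at most $4^M$. Its conjugates are obtained by changing signs of square roots, so they have modulus at most $2M\Delta$. Their product is a nonzero integer. Hence
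$$|A_q|\ge(2M\Delta)^{-4^M}= C^{-1}[\kappa]^{-b},$$
with $C$ and $b$ depending only on $M$.

Take $\tau=b+2$. In any unit cube, the set of $\vec m$ with $|\omega_\kappa|<\gamma[\kappa]^{-\tau}$ has measure at most $2C\gamma[\kappa]^{-2}$. Sum over the unpaired words of length at most $2M$ and let $\gamma\to0$. ∎

From now on $\vec m$ is fixed as in Lemma 2.

## 3. One class of operators

**Convention.** The objects below may depend on a real parameter $s\ge0$. Constants $C,\delta$ may depend on $s$, but **exponents $\mu$ may not**. This requirement is part of the definitions.

A function of $\kappa$ is *tempered* if it is bounded by $C^{|\kappa|+1}[\kappa]^\mu$ for some $C\ge1$ and $\mu\ge0$. Sums and products of tempered functions are tempered. Examples are $|\kappa|$, $\omega_\kappa$ and $K$; indeed $\langle K\rangle\le2^{|\kappa|}[\kappa]$. We write $O_\kappa(\cdot)$ for a bound whose constant is tempered. A tempered function of a subword of $\kappa$ is $O_\kappa(1)$.

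A function $a(\kappa,\xi)$, $\xi\in\mathbb Z$, is a *symbol of order* $d\in\mathbb Z$ if $a(\kappa,0)$ is tempered and there are tempered functions $c_j^\pm$ such that, for every $J\ge0$,
$$
a(\kappa,\xi)=\sum_{0\le j<J}c_j^\pm(\kappa)\,\xi^{d-j}+O_\kappa(|\xi|^{d-J})\qquad\text{for }\pm\xi\ge1. \tag{3}
$$
The constants and exponents may depend on $j$ and $J$. If both leading coefficients $c_0^\pm$ vanish, then $a$ has order $d-1$. For example, $p(\xi)$ is a symbol of order $-3$.

We use three elementary facts.

**(S1)** It suffices to check (3) for $|\xi|\ge\theta(\kappa)$, with $\theta$ tempered, provided that $a=O_\kappa(1)$ for $|\xi|<\theta(\kappa)$. Indeed, for $1\le|\xi|<\theta(\kappa)$, every fixed power of $|\xi|$ is $O_\kappa(1)$. Below, "for large $\xi$" means beyond such a tempered threshold.

**(S2)** Products of symbols are symbols, and orders add. A shift of $\xi$ by an integer $K'=O_\kappa(1)$ preserves the order and the leading coefficients. To see this, expand $(\xi+K')^{d-j}$ for $|\xi|>2|K'|$ and use (S1).

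**(S3)** If $y$ has order $-1$, then $|y|\le\frac12$ for large $\xi$. There, by the binomial series, any real power of $1+y$ has an expansion (3) with $d=0$. The value of the power affects the constants but not the exponents $\mu$.

To a symbol we associate an operator depending on $u$:
$$
\operatorname{Op}(a)v=\sum_{\kappa,\xi}a(\kappa,\xi)\,u_\kappa\,v_\xi\,e^{i(\xi+K)x}.
$$
Let $\mathcal O^d_n$ be the class of operators
$$T(u)v=\operatorname{Op}(a_+)v+\operatorname{Op}(a_-)\bar v,$$
where $a_\pm$ have order $d$ and vanish for $|\kappa|<n$. We call $T$ *complex-linear* if $a_-=0$.

A *coefficient* is a function $\sum a(\kappa)u_\kappa e^{iKx}$ with $a$ tempered. We identify it with the multiplication operator $\operatorname{Op}(a)$.

**Lemma 3.** *Let $T\in\mathcal O^d_n$ and $T'\in\mathcal O^{d'}_{n'}$.*

*(a) For each $h\in\mathbb Z$ there are $\mu,\delta>0$ such that $u\mapsto T(u)$ is a $C^1$ map from $\{\|u\|_\mu<\delta\}$ to $\mathcal L(H^h,H^{h-d})$. Its differential is bounded, and $\|T(u)\|\le C\|u\|_\mu^n$.*

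*(b) $TT'\in\mathcal O^{d+d'}_{n+n'}$. If both are complex-linear, then $[T,T']\in\mathcal O^{d+d'-1}_{n+n'}$.*

*(c) The adjoint $T^*$ and the operator $v\mapsto\overline{T(\bar u)\bar v}$ belong to $\mathcal O^d_n$.*

*(d) $dT[iLu]\in\mathcal O^d_n$ and $dT[iF(u)]\in\mathcal O^d_{n+1}$.*

*(e) The coefficients form an algebra containing $u$. It is closed under conjugation, under $\partial_x$, and under the multiplier $\partial_x^{-1}$, defined as zero on constants. If $b\in\mathcal O^0_1$ is a coefficient and $\varphi$ is analytic near $0$, then $\varphi(b)-\varphi(0)$ is a coefficient in $\mathcal O^0_1$.*

*Proof.* (a) We have $\langle\xi+K\rangle^{h-d}\le(2\langle K\rangle)^{|h-d|}\langle\xi\rangle^{h-d}$. So, for some $\mu$, the term of $T$ indexed by $\kappa$ has norm at most $C^{|\kappa|+1}[\kappa]^{\mu-1}|u_\kappa|$. By Cauchy–Schwarz,
$$
\sum_{|\kappa|=\ell}[\kappa]^{\mu-1}|u_\kappa|=\Big(2\sum_k\langle k\rangle^{\mu-1}|u_k|\Big)^\ell\le(4\|u\|_\mu)^\ell .
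$$
The same estimate works with different functions in the $\ell$ slots. Thus $T$ is a power series on $H^\mu$, starting in degree $n$, whose $\ell$-linear term has norm at most $C^{\ell+1}$. This proves (a). Absolute convergence also justifies the rearrangements below.

(b), (c) The product $\operatorname{Op}(a)\operatorname{Op}(b)$ has symbol
$$
\sum_{\kappa=\kappa'\kappa''}a(\kappa',\xi+K(\kappa''))\,b(\kappa'',\xi).
$$
The sum runs over the $|\kappa|+1$ ways of cutting $\kappa$ in two. Since $u_{\kappa'}u_{\kappa''}=u_{\kappa''}u_{\kappa'}$, the reverse product can be written with symbol
$$\sum_{\kappa=\kappa'\kappa''}a(\kappa',\xi)\,b(\kappa'',\xi+K(\kappa')).$$
By (S2), both are symbols, and they have the same leading coefficients.

Let $-\kappa$ be obtained by negating all the $\sigma_j$ and $k_j$, so that $\overline{u_\kappa}=u_{-\kappa}$. Then
$$
\overline{\operatorname{Op}(a)v}=\operatorname{Op}\big(\overline{a(-\kappa,-\xi)}\big)\bar v,\qquad \operatorname{Op}(a)^*=\operatorname{Op}\big(\overline{a(-\kappa,\xi+K)}\big).
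$$
The map $v\mapsto\bar v$ is self-adjoint, and replacing $u$ by $\bar u$ only negates the $\sigma_j$. These facts give (b) and (c).

(d) Differentiating in the direction $iLu$ multiplies the symbols by $i\omega_\kappa$.

Differentiating in the direction $iF(u)$ replaces one factor $u_k^\sigma$ by
$$(iF(u))^\sigma_k=\sum_{K(\kappa')=k}b_\sigma(\kappa')u_{\kappa'},$$
where $b_\sigma$ is tempered and $|\kappa'|\ge2$. So the new symbol at a word $\tilde\kappa$ is a sum of at most $2|\tilde\kappa|^2$ terms $b_\sigma(\kappa')a(\kappa,\xi)$. In each term, $\kappa$ is obtained by contracting a block $\kappa'$ of $\tilde\kappa$ to the single letter $(\sigma,K(\kappa'))$. The claim follows because $K(\kappa)=K(\tilde\kappa)$, $|\kappa|<|\tilde\kappa|$ and $[\kappa]\le2^{|\tilde\kappa|}[\tilde\kappa]$.

(e) Products and conjugates were treated above. The operators $\partial_x^{\pm1}$ multiply $a(\kappa)$ by $(iK)^{\pm1}$ if $K\ne0$, and by zero otherwise.

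Finally, expand $\varphi(b)=\sum\varphi_jb^j$, where $|\varphi_j|\le C^{j+1}$. A word of length $\ell\ge1$ can be cut into nonempty blocks in $2^{\ell-1}$ ways. A cut into $j\le\ell$ blocks contributes at most $C^{j+1}C^{\ell+j}[\kappa]^\mu$. The total is tempered. ∎

We shall use only finitely many operators and indices $h$, and their list does not depend on $s$. Let $\mu_0$ be the largest of the corresponding exponents in (a). It is **independent of $s$**. We call $u$ *small* if $\|u\|_{\mu_0}$ is below a sufficiently small constant, which may depend on $s$.

## 4. The equation for $\Lambda^su$

For $j=0,1,2$ let
$$F_jv=(\partial_{\zeta_j}f)\,v+(\partial_{\bar\zeta_j}f)\,\bar v,$$
with the derivatives of $f$ evaluated at $(u,u_x,u_{xx})$. Define
$$
\mathcal A_s=iL+iF_2\partial_x^2+i\big(F_1+s(F_2)_x\big)\partial_x .
$$

**Lemma 4.** *There is $R\in\mathcal O^0_1$ such that, for smooth $u$, the function $w=\Lambda^su$ satisfies $\dot w=\mathcal A_sw+Rw$.*

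*Proof.* We must compute $\Lambda^sF(u)$. By linearity it suffices to treat a monomial $F(u)=\prod_{j=0}^\ell\partial_x^{d_j}u^{\sigma_j}$, with $\ell\ge1$ and $d_j\le2$. Let $B_j$ be the product with the $j$-th factor omitted. It is a coefficient; call its symbol $b_j(\kappa)$.

Expand all factors in Fourier series. Group the terms according to the first index $j$ at which $|k_j|$ is maximal. In the $j$-th group put $\xi=k_j$, let $\kappa$ be the word formed by the other factors, and write $u^{\sigma_j}_\xi=\langle\xi\rangle^{-s}w^{\sigma_j}_\xi$. This gives the exact formula
$$
\Lambda^sF(u)=\sum_j\operatorname{Op}(a_j)w^{\sigma_j},\qquad a_j=\chi_j(\kappa,\xi)\,\frac{\langle\xi+K\rangle^s}{\langle\xi\rangle^s}\,(i\xi)^{d_j}\,b_j(\kappa).
$$
Here $\chi_j\in\{0,1\}$. It equals $1$ if $|\xi|>\max_{l\ne j}|k_l|$, and $0$ if $|\xi|<\max_{l\ne j}|k_l|$.

Where $a_j\ne0$, the quotient is at most $(\ell+1)^s$. For large $\xi$ we have $\chi_j=1$, and the quotient equals
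$$
\Big(1+\frac{2K\xi+K^2}{1+\xi^2}\Big)^{s/2}=1+\frac{sK}{\xi}+O_\kappa(\xi^{-2}).
$$
By (S1)–(S3), $a_j$ is a symbol of order $d_j$. In both regions $s$ enters only the constants, as the convention requires.

Modulo $\mathcal O^0_1$, the operator $\operatorname{Op}(a_j)$ therefore equals $B_j\partial_x^2+s(B_j)_x\partial_x$, or $B_j\partial_x$, or $0$, according as $d_j=2$, $1$ or $0$. Summing over $j$ proves the lemma. ∎

Next we make the terms of positive order skew-symmetric.

**Lemma 5.** *There are an operator $\Phi$ with $\Phi^{\pm1}\in1+\mathcal O^0_1$, a real coefficient $\lambda\in1+\mathcal O^0_1$, a coefficient $\eta\in\mathcal O^0_1$, and $R'\in\mathcal O^0_1$ such that, for small even $u$,*
$$
(\dot\Phi+\Phi\mathcal A_s)\Phi^{-1}=iL+V_2+V_1+R',
$$
*where*
$$
V_2v=i\big((\lambda-1)v_x\big)_x,\qquad V_1v=\eta\,\bar v_x+\tfrac12\eta_x\bar v .
$$
*The operators $V_2\in\mathcal O^2_1$ and $V_1\in\mathcal O^1_1$ are skew-symmetric, and $V_2$ is complex-linear.*

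*Proof.* All the scalar functions introduced here are coefficients, by Lemma 3(e). We write $\equiv$ for equality modulo $\mathcal O^0_1$.

Write $F_2v=\alpha v+\beta\bar v$. By (H2), $\alpha$ is real. Put
$$
\lambda=\sqrt{(1+\alpha)^2-|\beta|^2},\qquad b=\frac{\beta}{1+\alpha+\lambda},\qquad \Theta v=v+b\bar v .
$$
Then $\Theta^{-1}v=(v-b\bar v)/(1-|b|^2)$. The identities $1+\alpha-b\bar\beta=\lambda$ and $\beta-(1+\alpha)b=\lambda b$ say that $\Theta\, i(1+F_2)=i\lambda\Theta$. Hence
$$
\Theta\mathcal A_s\Theta^{-1}\equiv i\lambda\partial_x^2+W\partial_x+iP,\qquad W=\Theta\, i\big(F_1+s(F_2)_x\big)\Theta^{-1}+2i\lambda\Theta(\Theta^{-1})_x .
$$
Write $Wv=\psi_1v+\psi_2\bar v$, with coefficients $\psi_1,\psi_2\in\mathcal O^0_1$.

For even $u$, (H1) shows that $F_2$ is even in $x$ and $F_1$ is odd. So $\lambda$ and $b$ are even, and $\psi_1$ is odd. Odd functions have mean zero. Therefore
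$$
\phi=\partial_x^{-1}\Big(\frac{\psi_1-i\lambda_x}{2i\lambda}\Big)\quad\text{satisfies}\quad\psi_1-2i\lambda\phi_x=i\lambda_x .
$$
With $\Phi=e^\phi\Theta$ and $\eta=e^{\phi-\bar\phi}\psi_2$ we get
$$
\Phi\mathcal A_s\Phi^{-1}v\equiv i\lambda v_{xx}+(\psi_1-2i\lambda\phi_x)v_x+\eta\bar v_x+iPv\equiv(iL+V_2+V_1)v .
$$
Also $\dot\Phi\in\mathcal O^0_1$, by Lemma 3(d) applied to $\Phi-1$.

Finally, $(V_2v,v)=0$ because $\lambda$ is real. And $(V_1v,v)=0$ because $(V_1v)\bar v=\frac12(\eta\bar v^2)_x$. ∎

Put $z=\Phi w$ and $V=V_2+V_1$. For small smooth even $u$, Lemmas 4 and 5 give
$$
\dot z=(iL+V+R_0)z,\qquad R_0\in\mathcal O^0_1. \tag{4}
$$
We make no further change of unknown.

## 5. The modified energy

In this section $u$ is small, smooth and even, and $w=\Lambda^su$. Let $\mathcal Q_n$ be the space of functionals
$$Q(u)=(T(u)w,w),\qquad T\in\mathcal O^0_n.$$
By Lemma 3(a), each $Q\in\mathcal Q_n$ satisfies
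$$
|Q(u)|\le C\|u\|_{\mu_0}^n\|u\|_s^2 . \tag{5}
$$
By Lemma 3(c), the functional $u\mapsto Q(\bar u)$ is again in $\mathcal Q_n$. Since $\Phi^*T\Phi-T\in\mathcal O^0_{n+1}$, we also have
$$
(Tz,z)-(Tw,w)\in\mathcal Q_{n+1}\qquad\text{for }T\in\mathcal O^0_n. \tag{6}
$$

The next lemma is the core of the proof.

**Lemma 6.** *Let $1\le n\le2M-2$ and $Q\in\mathcal Q_n$. There are $Y\in\mathcal Q_n$ and a functional $Z$ with $Z(\bar u)=Z(u)$ such that*
$$Q-\dot Y-Z\in\mathcal Q_{n+1}.$$

*Proof.* Words of length greater than $n$ contribute to $\mathcal Q_{n+1}$. So we may assume that
$$
Q=\operatorname{Re}\sum_{\sigma=\pm}\ \sum_{|\kappa|=n}\ \sum_\xi a_\sigma(\kappa,\xi)\,u_\kappa\,w^\sigma_\xi\,\overline{w_{\xi+K}}, \tag{7}
$$
with $a_\pm$ of order $0$. When $\sigma=+$ and $K=0$, the monomial is $u_\kappa|w_\xi|^2$. Since $w$ is even, we may replace $a_+(\kappa,\cdot)$ by its even part in $\xi$ for these words.

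Along the linear flow, the monomial in (7) oscillates with frequency
$$
\Omega_\sigma(\kappa,\xi)=\omega_\kappa+\sigma\omega_\xi-\omega_{\xi+K}.
$$
This is the frequency of a word of length $n+2\le2M$.

Let $Z$ be the part of (7) where $\Omega_\sigma=0$. By Lemma 2 the corresponding words are paired, so $Z(\bar u)=Z(u)$. Define
$$
g_\sigma=\frac{a_\sigma}{i\Omega_\sigma}\ \text{ if }\Omega_\sigma\ne0,\qquad g_\sigma=0\ \text{ otherwise}.
$$

*Step 1: the $g_\sigma$ are symbols.* By Lemma 2, $g_\sigma=O_\kappa(1)$ when $|\xi|$ is below any given tempered threshold. By (S1), only large $\xi$ matter. There are three cases.

- If $\sigma=-$, then $\Omega_-=2\xi^2(1+y)$ with $y$ of order $-1$. By (S3), $g_-$ has order $-2$.

- If $\sigma=+$ and $K\ne0$, then
$$\Omega_+=2K\xi+K^2+\omega_\kappa+p(\xi)-p(\xi+K)=2K\xi(1+y).$$
Since $|K|\ge1$, $y$ has order $-1$. So this part of $g_+$ has order $-1$.

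- If $\sigma=+$ and $K=0$, then $\Omega_+=\omega_\kappa$ does not depend on $\xi$. So this part of $g_+$ has order $0$ and is even in $\xi$. Its two leading coefficients agree. It is therefore a tempered function of $\kappa$ plus a symbol of order $-1$.

Consequently the operator $Gv=\operatorname{Op}(g_+)v+\operatorname{Op}(g_-)\bar v$ belongs to $\mathcal O^0_n$ and splits as
$$
G=G_0+G_1+G_2. \tag{8}
$$
Here $G_0(u)$ is a complex number independent of $x$, the operator $G_1\in\mathcal O^{-1}_n$ is complex-linear, and $G_2\in\mathcal O^{-2}_n$.

The same three cases show that the functions $a_\sigma\mathbf 1_{\Omega_\sigma\ne0}$ are symbols of order $0$. They define an operator $T_1\in\mathcal O^0_n$ with $Q-Z=(T_1w,w)$.

*Step 2: differentiate $Y=(Gz,z)$.* By (6), $Y\in\mathcal Q_n$. By (4) and the skew-symmetry of $V$,
$$
\begin{aligned}
\dot Y={}&(dG[iLu]z,z)+(G\,iLz,z)+(Gz,iLz)\\
&+\big((dG[iF(u)]+GR_0+R_0^*G)z,z\big)\\
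&+([G,V]z,z).
\end{aligned}
$$

The first line multiplies each monomial $u_\kappa z_\xi^\sigma\overline{z_{\xi+K}}$ of $(Gz,z)$ by $i\Omega_\sigma$. It therefore equals $(T_1z,z)$. By (6), this is $Q-Z$ modulo $\mathcal Q_{n+1}$.

The second line belongs to $\mathcal Q_{n+1}$, by Lemma 3 and (6).

For the third line we use (8). The scalar contributes nothing:
$$
([G_0,V]z,z)=(G_0Vz,z)+(G_0z,Vz)=2(\operatorname{Re}G_0)\,(Vz,z)=0 .
$$
The commutator $[G_1,V_2]$ lies in $\mathcal O^0_{n+1}$ by Lemma 3(b), because both operators are complex-linear. The commutators $[G_1,V_1]$ and $[G_2,V]$ lie in $\mathcal O^0_{n+1}$ simply by adding orders. So the third line also belongs to $\mathcal Q_{n+1}$. ∎

**Proposition 7.** *For $0\le N\le2M-1$ there is a functional $E\in\|u\|_s^2+\mathcal Q_1$ with $\dot E\in\mathcal Q_N$.*

*Proof.* For $N\le1$ take $E_1=(z,z)$. By (6), $E_1\in\|u\|_s^2+\mathcal Q_1$. By (4) and skew-symmetry, $\dot E_1=2(R_0z,z)\in\mathcal Q_1$.

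Suppose that $E_n\in\|u\|_s^2+\mathcal Q_1$ and $\dot E_n\in\mathcal Q_n$, with $1\le n\le2M-2$. Apply Lemma 6 to $Q=\dot E_n$ and put $E'=E_n-Y$. Then $\dot E'=Z+Q'$ with $Q'\in\mathcal Q_{n+1}$. Define
$$
E_{n+1}(u)=\tfrac12\big(E'(u)+E'(\bar u)\big)\in\|u\|_s^2+\mathcal Q_1 .
$$
By (2), and because $Z(\bar u)=Z(u)$,
$$
\dot E_{n+1}(u)=\tfrac12\big(\dot E'(u)-\dot E'(\bar u)\big)=\tfrac12\big(Q'(u)-Q'(\bar u)\big)\in\mathcal Q_{n+1}.
$$
This completes the induction. ∎

## 6. Proof of Theorem 1

Let $s\ge s_0:=\mu_0+6$. Write the energy of Proposition 7 as
$$E(u)=(w,w)+(B(u)w,w),\qquad B\in\mathcal O^0_1.$$
This formula defines a continuous function near the origin of $H^s$.

Apply Lemma 3(a) to $B$ with $h=0,\pm2$. For small smooth $u$ we get
$$
\begin{aligned}
dE(u)[\Lambda^4u]&=2\|w\|_2^2+(B\Lambda^4w,w)+(Bw,\Lambda^4w)+(dB[\Lambda^4u]w,w)\\
&\ge(2-C\|u\|_{\mu_0+4})\|w\|_2^2 .
\end{aligned}
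$$

Let $\mathcal B$ be the set of even $u$ with $\|u\|_s\le\varepsilon$. We choose $\varepsilon\in(0,1)$ so small that the following hold on $\mathcal B$. First, $u$ is small, also for the case $s=0$ of Lemma 5. Second, $\|B(u)\|_{L^2\to L^2}\le\frac13$, so that
$$
\tfrac23\|u\|_s^2\le E(u)\le\tfrac43\|u\|_s^2. \tag{9}
$$
Third, by (5) and the inequality above, smooth $u\in\mathcal B$ satisfy
$$
|\dot E(u)|\le C\|u\|_s^{N+2},\qquad dE(u)[\Lambda^4u]\ge0. \tag{10}
$$

We also need the following property.

**(W)** *If $u^j\in\mathcal B$ converges to $u$ weakly in $H^s$, then $E(u)\le\liminf E(u^j)$. If moreover $\limsup E(u^j)\le E(u)$, the convergence is strong.*

Indeed, $u^j\to u$ in $H^{\mu_0}$ by compactness, so $B(u^j)\to B(u)$ in operator norm on $L^2$. Hence $E(u^j)=\|\Lambda^su^j\|_*^2+o(1)$, where $\|v\|_*^2=(v,v)+(B(u)v,v)$ defines an equivalent Hilbert norm on $L^2$. Both claims are then standard properties of Hilbert norms.

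**Existence.** Let $u_{\rm in}$ be even with $\|u_{\rm in}\|_s\le r\le\varepsilon/2$. For $0<\nu\le1$ consider
$$
\partial_tu^\nu=X(u^\nu)-\nu\Lambda^4u^\nu,\qquad u^\nu(0)=u_{\rm in}.
$$
This is a semilinear parabolic equation. The map $X:H^h\to H^{h-2}$ is a continuous polynomial for every real $h\ge3$. The semigroup $e^{-\nu t\Lambda^4}$ gains $j\le3$ derivatives at the locally integrable cost $C(\nu t)^{-j/4}$. The contraction principle therefore gives an even solution, continuous in $H^s$. It is smooth for $t>0$, and it continues as long as its $H^s$ norm stays bounded.

As long as $\|u^\nu\|_s\le2r$, (10) gives
$$
E(u^\nu(t))\le E(u_{\rm in})+Ct(2r)^{N+2}. \tag{11}
$$
Choose $c$ with $2^{N+2}Cc\le\frac23$. For $t\le T_r=cr^{-N}$, (9) and (11) give $\|u^\nu(t)\|_s^2\le3r^2<4r^2$. By continuity, $u^\nu$ exists on $[0,T_r]$ and satisfies $\|u^\nu\|_s\le2r$ there, for every $\nu$.

The derivatives $\partial_tu^\nu$ are uniformly bounded in $H^{s-4}$. By Arzelà–Ascoli and interpolation, along some sequence $\nu\to0$ the solutions converge in $C([0,T_r];H^{s-1})$, and weakly in $H^s$ at each time. The limit $u$ is an even solution of (1) with $\|u(t)\|_s\le2r$. By (W), it satisfies (11).

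By (2), $\bar u(-t)$ is a solution whenever $u(t)$ is. Applying the construction to $\bar u_{\rm in}$ thus extends $u$ to $[-T_r,T_r]$, with the same norm bound.

**Uniqueness.** Let $u,\tilde u\in L^\infty_tH^s\cap C_tH^{s-1}$ be two solutions on an interval that agree at one time. Assume that $u$ takes values in $\mathcal B$. We do not assume that $\tilde u$ is even or small.

By Taylor's formula, $v=\tilde u-u$ satisfies $\partial_tv=\mathcal A_0(u)v+\rho$, where
$$|\rho|\le C(|v|+|v_x|^2+|v_{xx}|^2).$$
Sobolev embedding and interpolation give
$$
\|\rho\|_0\le C(\|v\|_0+\|v\|_3^2)\le C\|v\|_0(1+\|v\|_6)\le C'\|v\|_0 .
$$
Take $\Phi$ from Lemma 5 with $s=0$. Then $y=\Phi(u)v$ solves
$$\partial_ty=(iL+V_2+V_1+R')y+\Phi\rho.$$
By skew-symmetry, $\big|\frac d{dt}\|y\|_0^2\big|\le C\|y\|_0^2$. Gronwall's lemma gives $v=0$.

**Continuity in $H^s$.** Take $r\le r_0:=\varepsilon/4$. The solution $u$ is bounded in $H^s$ and continuous in $H^{s-1}$, so it is weakly continuous in $H^s$.

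Fix $t_0\in[-T_r,T_r)$. Since $\|u(t_0)\|_s\le\varepsilon/2$, the existence argument applies with datum $u(t_0)$. By uniqueness it reproduces $u$ just after $t_0$. Hence (11) gives
$$\limsup_{t\downarrow t_0}E(u(t))\le E(u(t_0)).$$
By (W), $u$ is right-continuous in $H^s$. The same argument applied to $\bar u(-t)$ gives left-continuity. This proves Theorem 1. ∎
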